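\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,booktabs}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\V}{\mathcal V}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Ot}{\widetilde O}
\newcommand{\one}{\mathbf 1}
\newcommand{\hl}{\widehat\ell}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Opt}{Opt}

\title{Near-Optimal Bandit Learning in Polyhedral Games\\ Without Kernels: Best Responses Suffice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study learning from bandit feedback in polyhedral games and, more generally, over any set of $N$ actions in $\R^d$ with bounded linear losses. Kontogiannis, Pollatos, Farina, Mertikopoulos and Panageas obtained regret of order $T^{2/3}$ against adaptive adversaries whenever a weighted counting problem, the kernel of the action set, can be solved efficiently. We give a polynomial-time algorithm that needs only a linear optimization oracle and whose regret against adaptive adversaries is $O(\sqrt{dT\log(NT)\log(T/\delta)})$ with probability $1-\delta$. This is minimax optimal up to logarithmic factors. On arbitrary compact action sets its regret is $\Ot(d\sqrt T)$. In every polyhedral game with efficient best responses and $m$-sparse actions, the resulting dynamics reach an $\varepsilon$-coarse correlated equilibrium in $\Ot(dm^3/\varepsilon^2)$ rounds. We also prove that the remaining factor $\sqrt{\log T}$ is necessary: over a wide range of parameters, oracle-efficient algorithms incur regret $\Omega(\sqrt{dT\log N\log T})$, whereas inefficient ones achieve $O(\sqrt{dT\log N})$.
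\end{abstract}

\section{Introduction}

When every player of a repeated game has small regret, the empirical distribution of play is an approximate coarse correlated equilibrium (CCE) \cite{CL06}. The regret bound thus determines how long the players must interact before they reach equilibrium. Classical no-regret algorithms store one weight per action, so they cannot be run when actions are combinatorial objects.

\textbf{Polyhedral games under bandit feedback.}
In a \emph{polyhedral game} \cite{FLLK22}, an action is a vector in $\{0,1\}^d$ with at most $m$ ones, and each player's cost is linear in her own action. Allocations in Colonel Blotto games and paths or spanning trees in congestion games are examples. The number $N$ of actions can be exponential in $m$. Under \emph{bandit feedback}, a player sees only the cost she paid. Since her opponents react to her play, she needs a bound on realized regret that holds with high probability against an adaptive adversary.

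Without computational constraints this problem is well understood. For losses in $[-1,1]$, Zimmert and Lattimore \cite{ZL22} achieve regret $O(\sqrt{dT\log(N/\delta)})$ in time polynomial in $N$. Efficient algorithms lose much more. Kontogiannis et al.\ \cite{KPFMP25} implement \textsc{GeometricHedge} through \emph{kernels}, which are weighted counts of actions, and obtain regret $\Ot(d^{2/3}m^{1/3}T^{2/3})$ in this normalization. For general convex sets, the efficient algorithm of \cite{ZL22} improves on \cite{LLWZ20} and has regret $\Ot(d^2\sqrt T)$. The optimal rate has been reached efficiently for particular action sets, notably paths in a directed acyclic graph (DAG), up to logarithmic factors \cite{MFJRF25}, and $m$-sets \cite{BCC26}. Both results rely on explicit formulas for the action set at hand. This leads to our question.

\begin{quote}
\emph{Is the ability to compute a best response enough to attain the minimax regret, with high probability and in polynomial time, on every action set?}
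\end{quote}

\textbf{Main Contributions and Techniques.}
The answer is yes up to logarithmic factors, and no if the exact rate is required.

Our main result (Theorem~\ref{thm:main}) is a polynomial-time algorithm that accesses the action set only through linear optimization and guarantees, with probability $1-\delta$,
\[
R_T=O\Big(\sqrt{dT\,\big(\min\{\log N,d\}+\log T\big)\log(T/\delta)}\Big).
\]
The bound holds for every horizon and has no additive lower-order term. For coordinate losses in $[0,1]$ it gives $\Ot(m^{3/2}\sqrt{dT})$, in place of $\Ot(d^{2/3}m^{4/3}T^{2/3})$ in \cite[Theorem~3.2]{KPFMP25}. This matches the lower bound of \cite{CHK17} up to logarithmic factors. It also applies to sets whose kernels are \#P-hard to compute, such as perfect matchings. To our knowledge, the rate $\Ot(\sqrt{dT\log N})$ was not known to be attainable efficiently from linear optimization even for pseudo-regret. See Table~\ref{tab:regret}.

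Our second result (Theorem~\ref{thm:lower}) is a lower bound of $\Omega(\sqrt{dT\log N\log T})$ for algorithms that make at most $N^c$ oracle calls. It matches the upper bound up to a constant factor.

\begin{table}[t]
\centering\small
\begin{tabular}{llccl}
\toprule
Algorithm & Regret ($\Ot$) & High probability & Efficient & Action sets\\
\midrule
\cite{ZL22} & $\sqrt{dT\log N}$ & yes & no & finite\\
\cite{HK16,IHSY20} & $d\sqrt T$ & no & yes & convex\\
\cite{Wei26} & $d^{5/4}\sqrt T$ & no & yes & optimization oracle\\
\cite{ZL22} & $d^2\sqrt T$ & yes & yes & convex\\
\cite{KPFMP25} & $d^{2/3}m^{1/3}T^{2/3}$ & yes & yes & efficient kernels\\
\cite{MFJRF25,BCC26} & $\sqrt{dT\log N}$ & yes & yes & DAG paths, $m$-sets\\
\textbf{Theorem~\ref{thm:main}} & $\sqrt{dT\min\{\log N,d\}}$ & yes & yes & optimization oracle\\
\bottomrule
\end{tabular}
\caption{Bandit regret for action losses in $[-1,1]$. ``High probability'' refers to realized regret against adaptive adversaries.}
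\label{tab:regret}
\end{table}

High-probability algorithms usually give each action $v$ a bonus that compensates for the variance $v^\top\Sigma^{-1}v$ of its loss estimate. The bonus must be linear if the oracle is to handle it. But checking that a linear function dominates a convex quadratic is NP-hard in general, already on the hypercube. We avoid this check. A summation by parts splits the total estimation error into one term per step. Each term behaves like a Gaussian vector whose covariance is \emph{known at that step}, whatever the adversary does later. The bonus then only has to dominate this Gaussian vector, which can be tested by sampling it and calling the oracle. A failed test produces an action that improves the sampling distribution.

\begin{remark}\label{rem:time}
Our gains are in regret, in rounds of play, and in the oracle required. The running time is a polynomial of high degree. We do not improve the total arithmetic cost of the kernel methods of \cite{KPFMP25} in the three games treated there.
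\end{remark}

Appendix~\ref{app:related} discusses further related work and the origins of our tools.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Online Learning Setup.}
The action set $\V\subset\R^d$ is compact and has at most $N\le\infty$ elements. A loss vector $\ell$ is \emph{admissible} if $|\ip\ell v|\le1$ for all $v\in\V$. In round $t$, the adversary chooses an admissible $\ell_t$, and the learner draws $v_t\in\V$ and observes $\ip{\ell_t}{v_t}$. The adversary may use everything that precedes the draw of $v_t$. The regret is
\[
R_T=\sum_{t=1}^T\ip{\ell_t}{v_t}-\min_{v\in\V}\sum_{t=1}^T\ip{\ell_t}{v}.
\]

\paragraph{Oracle Algorithms.}
Let $h(y)=\max_{v\in\V}\ip yv$. A \emph{linear optimization oracle} is a measurable map $\Opt$ that returns a maximizer $\Opt(y)\in\V$. An \emph{oracle algorithm} knows $d$, $N$ and $T$, accesses $\V$ only through $\Opt$, and plays only actions that $\Opt$ has returned. Time is measured in operations on real numbers, including uniform and Gaussian sampling.

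\paragraph{Normalization.}
For the upper bound, append a coordinate equal to $1$ to each action and pass to the linear span of the actions. The span is found by repeatedly querying plus and minus a basis of the orthogonal complement of the actions found so far. With $O(d^2\log(2d))$ oracle calls, one then finds a basis of actions in which every action has coefficients in $[-2,2]$ \cite[Proposition~2.5]{AK08}. We use this basis and keep the letter $d$ for the new dimension, which has grown by at most one. Thus
\begin{equation}\label{eq:normal}
e_1,\dots,e_d\in\V\subseteq[-2,2]^d,\qquad \ip\one v=1\quad\text{for all }v\in\V.
\end{equation}
In particular, actions have Euclidean norm at most $2\sqrt d$ and admissible losses have norm at most $\sqrt d$.

\paragraph{Notation.}
We write $g$ for a standard Gaussian vector in $\R^d$ and $\|y\|_M^2=y^\top My$. If $\ip bv>0$ on $\V$, we put
\[
[y]_b=\max_{v\in\V}\frac{|\ip yv|}{\ip bv}.
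\]
A finitely supported nonnegative measure $\mu$ on $\V$ has mass $|\mu|$ and first moment $\bar\mu=\sum_v\mu(v)v$.

\section{Payoff-based Learning from Best Responses}\label{sec:alg}

Fix $T\ge2$, $\delta\in(0,1/2]$ and a sufficiently large absolute constant $c_0$. In the lemmas and proofs for the upper bound, constants hidden in $O(\cdot)$ do not depend on $c_0$. Set
\[
\Lambda=2\min\{\log N,d\}+4\log(2T),\quad
\lambda=\Big\lceil10\log\frac T\delta\Big\rceil,\quad
\alpha=\frac{5d\log T}T,\quad
\gamma=c_0\sqrt{\frac{5d\Lambda\lambda}T}.
\]
Our goal is $R_T=O(\gamma T)$. If $\gamma>1/10$, playing any fixed action achieves this. We therefore assume $\gamma\le1/10$, which gives
\begin{equation}\label{eq:par}
c_0^2d\lambda\le\gamma^2T\le\frac T{100},\qquad
\frac\alpha{\gamma^2}=\frac{\log T}{c_0^2\Lambda\lambda}\le\frac1{c_0^2\lambda}.
\end{equation}

\subsection{A Sampling Distribution with a Linear Certificate}

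The procedure \textsc{Design} takes a point $x\in\operatorname{conv}\V$ and a matrix $A\succ0$. It returns a sampling measure $\pi$ with mean close to $x$, and a vector $\omega$ from which the bonus is built. Its state is a pair of measures $\mu,\nu$ on $\V$, where $\nu$ is slack in the mean constraint. With $\rho=d/\gamma^2$, the state determines
\begin{gather*}
\pi=\mu+\frac\gamma d\sum_{j=1}^d\delta_{e_j},\qquad
\Sigma=\sum_v\pi(v)vv^\top,\qquad P=\Sigma^{-1},\qquad a=\tr(A^{-1}P),\\
D=\frac{PA^{-1/2}}{\sqrt a},\qquad G=DD^\top+\frac Pd,\qquad
r=\bar\mu-\bar\nu-x,\qquad\beta=\rho r,\qquad\omega=\beta+2\cdot\one.
\end{gather*}

\begin{center}
\fbox{\begin{minipage}{0.94\textwidth}
\textbf{Procedure} \textsc{Design}$(x,A)$. Set $\mu=\nu=0$ and $\eta=\gamma^2/(c_0d^4)$. Repeat:
\begin{enumerate}\itemsep1pt
\item If $|\nu|/\gamma+\ip\beta x+\rho\|r\|^2>3$, multiply $\mu$ and $\nu$ by $1-\eta$.
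\item Otherwise, if $w=\Opt(\beta)$ has $\ip\beta w>1/\gamma+1$, add $\eta$ to $\nu(w)$.
\item Otherwise, draw fresh standard Gaussian vectors $g_1,\dots,g_{2T\lambda}$ and let
\[
W=\supp\pi\cup\supp\nu\cup\{\Opt(-\beta)\}\cup\{\Opt(Dg_i-\sqrt\Lambda\,\omega):i\le2T\lambda\}.
\]
If some $w\in W$ has $w^\top Gw>\ip\beta w+1$, add $\eta$ to $\mu(w)$ for one such $w$. If there is none, stop and return $(\pi,P,a,\omega)$.
\end{enumerate}
\end{minipage}}
\end{center}

\begin{lemma}[Design]\label{lem:design}
The procedure stops within $d^4T^2$ iterations, and its final state satisfies the following.
\begin{enumerate}\itemsep1pt
\item[(a)] $1\le\ip\omega v\le2/\gamma$ for all $v\in\V$, and $\ip\omega x\le5$.
\item[(b)] $|\pi|\le2$ and $P\preceq(d/\gamma)I$. Every $w\in\supp\pi$ has $\|D^\top w\|^2\le2/\gamma$ and $\|w\|_P^2\le2d/\gamma$.
\item[(c)] The mean $z=\bar\pi/|\pi|$ has $\|z-x\|_P\le19\sqrt{\gamma d}$, and $|\ip\ell{z-x}|\le14\gamma$ for every admissible $\ell$.
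\end{enumerate}
With probability at least $1-d^4T^2e^{-\lambda}$, it also satisfies
\begin{enumerate}
\item[(d)] $\E_g[Dg]_\omega\le2\sqrt\Lambda$, and $\|D^\top v\|\le\sqrt{\Lambda/\log T}\,\ip\omega v$ for all $v\in\V$.
\end{enumerate}
\end{lemma}

The proof is in Appendix~\ref{app:design}. The inequality tested in line~3 may still fail for actions outside $W$. Property (d) is weaker than that inequality, but it is all that we need about those actions.

\subsection{The Algorithm and its Regret}

The target mean is that of a perturbed leader, whose perturbation covariance accumulates the matrices $P$ returned so far. If the new matrix is too large compared with the accumulated one, the algorithm adds only a fraction of it and does not play. Such a step is \emph{idle}: it is pure computation and uses no round of the game. We index losses by steps, and in idle steps we read $\ell_s$ and $\ip{\ell_s}{v_s}$ as zero.

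\begin{center}
\fbox{\begin{minipage}{0.94\textwidth}
\textbf{Algorithm 1.} Set $\theta_1=0$ and $A_1=I$. For $s=1,2,\dots$, until $T$ rounds have been played:
\begin{enumerate}\itemsep1pt
\item Let $\widehat x_s$ be the average of $T^2$ independent copies of $\Opt(\theta_s+A_s^{1/2}g)$.
\item Compute $(\pi_s,P_s,a_s,\omega_s)=\textsc{Design}(\widehat x_s,A_s)$.
\item Set $\tau_s=\min\{1,\alpha/a_s\}$, $\;C_s=\tau_sP_s$ and $\;b_s=\gamma\sqrt{\tau_s}\,\omega_s$.
\item If $\tau_s=1$, play $v_s\sim\pi_s/|\pi_s|$ and set $\hl_s=|\pi_s|\,\ip{\ell_s}{v_s}\,P_sv_s$. Otherwise set $\hl_s=0$.
\item Update $\theta_{s+1}=\theta_s+b_s-\hl_s$ and $A_{s+1}=A_s+C_s$.
\end{enumerate}
\end{minipage}}
\end{center}

\paragraph{Summation by parts.}
Let $\xi_t=\hl_t-\ell_t$. Write $\xi_t=A_{t+1}A_{t+1}^{-1}\xi_t$, substitute $A_{t+1}=I+\sum_{s\le t}C_s$ for the first factor, and exchange the sums. This gives
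\begin{equation}\label{eq:abel}
\sum_t\xi_t=U_1+\sum_sF_sU_s,\qquad\text{where}\quad
F_s=C_sA_s^{-1/2},\quad U_s=A_s^{1/2}\sum_{t\ge s}A_{t+1}^{-1}\xi_t.
\end{equation}
The matrix $F_s$ is known at step $s$, and it is a multiple of the matrix $D$ tested by \textsc{Design}. The vector $U_s$ depends on the whole future. However, it is a martingale whose predictable quadratic variation is at most $2I$ on every path, so it can be compared with a standard Gaussian vector. In this way the bonus $b_s$ pays for the term $F_sU_s$, for all actions at once.

Let $x_s=\E_g\Opt(\theta_s+A_s^{1/2}g)$. Call step $s$ \emph{good} if $\|\widehat x_s-x_s\|\le\gamma/\sqrt d$ and its design satisfies (d).

\begin{lemma}[Uniform estimation error]\label{lem:error}
With probability at least $1-\delta/2$, all steps are good and
\[
\sum_s\ip{\hl_s-\ell_s}v\le\sum_s\ip{b_s}v+O(\gamma T)\qquad\text{simultaneously for all }v\in\V.
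\]
\end{lemma}

The same certificate also controls the stability of the perturbed leader, which yields our main result.

\begin{theorem}[No-Regret under Bandit Feedback]\label{thm:main}
On every compact $\V\subset\R^d$ with at most $N\le\infty$ elements, Algorithm~1 makes $O(d^4T^4\log(T/\delta))$ oracle calls and runs in time $\operatorname{poly}(d,T,\log(1/\delta))$. Against every adaptive adversary, with probability at least $1-\delta$,
\[
R_T=O\Big(\sqrt{dT\,\big(\min\{\log N,d\}+\log T\big)\log(T/\delta)}\Big).
\]
\end{theorem}

Lemma~\ref{lem:error} and Theorem~\ref{thm:main} are proved in Appendices~\ref{app:error} and~\ref{app:regret}.

\section{The Price of Oracle Efficiency}

For $\delta=1/T$ and $T\le N\le e^d$, Theorem~\ref{thm:main} exceeds the bound of the inefficient algorithm of \cite{ZL22} by a factor $\sqrt{\log T}$. This factor cannot be removed, even against an oblivious adversary.

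\begin{theorem}[Oracle Lower Bound]\label{thm:lower}
There are absolute constants $c,d_0>0$ with the following property. Let $d\ge d_0$, $N\le e^d$ and $d^3\le T\le N^c$. For every randomized oracle algorithm that makes at most $N^c$ calls, there are a set $\V\subset\R^{d+1}$ with at most $N$ elements, an oracle for $\V$, and a fixed sequence of admissible losses such that
\[
\E R_T\ge c\sqrt{dT\log N\log T}.
\]
\end{theorem}

If also $T\le N^{c/6}$, then Algorithm~1 with $\delta=1/T$ respects the limit on oracle calls. In this range, the optimal expected regret of such algorithms is therefore $\Theta(\sqrt{dT\log N\log T})$.

The hard action set consists of $\Theta(\log T)$ layers of geometrically decreasing size. Each layer hides all smaller layers from the oracle. The adversary penalizes the layers one at a time, and on each of them the learner must pay again to discover the next. The proof is in Appendix~\ref{app:lower}.

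\section{Learning CCE in Polyhedral Games}

Consider a game in which player $i$ has an action set $\V_i\subseteq\{0,1\}^d$, whose elements have at most $m$ ones. Her cost is $\ip{\ell_i(v_{-i})}{v_i}$, where $\ell_i(v_{-i})\in[0,1]^d$. A distribution over action profiles is an \emph{$\varepsilon$-CCE} if no player can lower her expected cost by more than $\varepsilon$ by committing to a fixed action.

\begin{theorem}[Rounds to learn $\varepsilon$-CCE]\label{thm:cce}
Suppose that each of $p$ players runs Algorithm~1 with confidence parameter $\delta/p$ on her costs divided by $m$. Then, for a horizon $T=\Ot(dm^3/\varepsilon^2)$, the empirical distribution of play is an $\varepsilon$-CCE with probability at least $1-\delta$. Here $\Ot$ hides powers of $\log(dp/(\varepsilon\delta))$.
\end{theorem}

\begin{proof}
Given the past, the players' draws in a round are independent, so each player faces an adversary as in Section~\ref{sec:prelim}. We have $|\V_i|\le(d+1)^m$. By Theorem~\ref{thm:main} and a union bound, all players have regret $\Ot(m^{3/2}\sqrt{dT})$ in the original units. A player's gain from her best fixed deviation is her regret divided by $T$.
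\end{proof}

The oracle is a dynamic program in Colonel Blotto games, the greedy algorithm in matroid congestion games, and a shortest path computation in congestion games on a DAG. For Blotto we use the representation of \cite{KPFMP25}, with one coordinate for each battlefield and each number of soldiers. Table~\ref{tab:games} lists the resulting bounds.

\begin{table}[ht]
\centering\small
\begin{tabular}{llll}
\toprule
Game & \cite{KPFMP25} & \cite{MFJRF25} & \textbf{Theorem~\ref{thm:cce}}\\
\midrule
Colonel Blotto, $n$ soldiers, $k$ battlefields & $n^2k^6/\varepsilon^3$ & $n^2k^4/\varepsilon^2$ & $nk^4/\varepsilon^2$\\
Congestion, spanning trees of $(V,E)$ & $|E|^2|V|^4/\varepsilon^3$ & -- & $|E||V|^3/\varepsilon^2$\\
Congestion, DAG paths of length $\le K$ & $|E|^2K^4/\varepsilon^3$ & $|E|K^3/\varepsilon^2$ & $|E|K^3/\varepsilon^2$\\
Congestion, any rank-$m$ matroid on $d$ elements & -- & -- & $dm^3/\varepsilon^2$\\
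Congestion, perfect matchings of $(V,E)$ & -- & -- & $|E||V|^3/\varepsilon^2$\\
\bottomrule
\end{tabular}
\caption{Rounds of bandit play sufficient to reach an $\varepsilon$-CCE, up to logarithmic factors. The Blotto entry for \cite{MFJRF25} uses the layered graph with $O(n^2k)$ edges.}
\label{tab:games}
\end{table}

\section{Conclusion}

Linear optimization suffices for nearly minimax optimal bandit learning against adaptive adversaries, and in general it costs a factor $\sqrt{\log T}$. Two questions remain open.
\begin{itemize}
\item Can the same regret be achieved with time $\operatorname{poly}(d,\log T)$ per round and a small exponent? Kontogiannis et al.\ \cite{KPFMP25} ask for a $1/\varepsilon^2$ rate with a better dependence on $d$ than \cite{ZL22}. Theorem~\ref{thm:cce} gives this for the number of rounds, but not for the running time.
\item The sets in Theorem~\ref{thm:lower} are not binary. Can the factor $\sqrt{\log T}$ be removed for all binary action sets, possibly with the help of exact kernels?
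\end{itemize}

\appendix

\section{Extended Related Work}\label{app:related}

\paragraph{High-probability bounds.}
Variance bonuses originate in \cite{ACFS02} and were developed for linear bandits in \cite{BDHKRT08,AR09,ZL22}. Linear majorants of such bonuses appear in \cite{AR09}, and an explicit affine majorant drives the $m$-set algorithm of \cite{BCC26}. Our bonus is computed by search and need not majorize the variance. Di and Gu \cite{DG26} obtain near-optimal high-probability bounds even with corrupted feedback, using one weight per action. For the more general class of convex losses, Bakhtiari et al.\ \cite{BJLR26} obtain regret $\Ot(d^{3/2}\sqrt T)$ with an online Newton method.

\paragraph{Perturbed leaders.}
We use the perturbed leader of \cite{KV05} and its analysis by smoothing \cite{ALST14}. The closest algorithm to ours is that of Wei \cite{Wei26}, who uses a Gaussian perturbation whose covariance accumulates the outer products of past loss estimates. Wei proves pseudo-regret $\Ot(d^{5/4}\sqrt T)$ from linear optimization, and $\Ot(d\sqrt T)$ if an optimal design is supplied. Our matrix $A_s$ is a predictable version of that covariance.

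\paragraph{Gaussian comparison and oracle complexity.}
Gaussian widths have been used as tractable design criteria in stochastic bandits \cite{KJKJ20,WKJ21}. Comparing a martingale of bounded quadratic variation with a Gaussian vector is a known idea in convex geometry; see \cite{EL14}. Identity \eqref{eq:abel} is what lets us apply it to adaptively chosen designs. Hazan and Koren \cite{HKo16} proved that optimization oracles are of limited help in learning from unstructured experts. Our lower bound uses the standard device of hiding random directions from an oracle, and the block construction of \cite{Koc94}.

\section{Analysis of \textsc{Design}: Proof of Lemma~\ref{lem:design}}\label{app:design}

\paragraph{Termination.}
Consider the potential $f=\psi(\Sigma)+q$, where
\[
\psi(\Sigma)=\log\tr(A^{-1}\Sigma^{-1})-\frac1d\log\det\Sigma,\qquad
q=\frac{|\nu|}\gamma+\frac\rho2\|r\|^2.
\]
The function $\psi$ is decreasing in the semidefinite order and $\psi(t\Sigma)=\psi(\Sigma)-2\log t$. Also $\nabla\psi=-G$ and $\tr(G\Sigma)=2$.

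Put $B=d^2/\gamma^2$ and $\psi_0=\psi(\frac\gamma dI)$. Initially $f\le\psi_0+2B$. In any state, \eqref{eq:normal} gives
\[
|\mu|=1+|\nu|+\ip\one r\le1+|\nu|+\gamma\sqrt\rho\,\|r\|\le2+\gamma q,\qquad
\Sigma\preceq\Big(1+\frac{4d^2|\mu|}\gamma\Big)\frac\gamma dI.
\]
Hence $f\ge\psi_0-2\log(4d^2/\gamma)-2|\mu|+q\ge\psi_0+q/2-O(B)$. So $f$ can fall by at most $O(B)$ in total, and $q=O(B)$ whenever $f$ is at most its initial value.

View each update as a motion along a line, with step size $t\in[0,\eta]$. The derivatives of $f$ at $t=0$ in lines 1, 2 and 3 are, respectively,
\[
\sum_v\mu(v)v^\top Gv-\frac{|\nu|}\gamma-\ip\beta x-\rho\|r\|^2,\qquad
\frac1\gamma-\ip\beta w,\qquad
\ip\beta w-w^\top Gw.
\]
Each is less than $-1$ when its update is made. For the first, use $\sum_v\mu(v)v^\top Gv\le\tr(G\Sigma)=2$.

To bound the second derivative, suppose that $\Sigma$ moves in a direction $E$ with $-K\Sigma\preceq E\preceq K\Sigma$ at the current point. Then
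\[
\psi''\le\frac2a\tr(A^{-1}PEPEP)+\frac1d\tr(PEPE)\le3K^2.
\]
Along the whole segment we may take $K=2$ in line~1, $K=0$ in line~2 and $K=4d^2/\gamma$ in line~3. Moreover, $q''$ equals $\rho\|r+x\|^2$, evaluated at $t=0$, or $\rho\|w\|^2$. Both are $O(B)$. Thus $f''=O(d^4/\gamma^2)$, and for large $c_0$ every update lowers $f$ by at least $\eta/2$. By \eqref{eq:par}, the number of iterations is $O(B/\eta)=O(c_0d^6/\gamma^4)\le d^4T^2$.

\paragraph{Properties (a)--(c).}
In the final state, the tests on $\Opt(\pm\beta)$ give $-1\le\ip\beta v\le1/\gamma+1$ on $\V$. In particular $\ip\beta x\ge-1$, so the test in line~1 gives
\[
\ip\beta x\le3,\qquad|\nu|\le4\gamma,\qquad\|r\|\le2\gamma/\sqrt d.
\]
This proves (a). It also shows that $|\pi|=1+\gamma+|\nu|+\ip\one r$ is within $7\gamma$ of $1$. Every $w\in\supp\pi\cup\supp\nu$ has $w^\top Gw\le1/\gamma+2\le2/\gamma$, and $\Sigma\succeq\frac\gamma dI$. This proves (b). Finally,
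\[
z-x=r+(1-|\pi|)z+\bar\nu+\frac\gamma d\sum_je_j.
\]
The last three terms form a linear combination of points of $\supp\pi\cup\supp\nu$ with total absolute weight at most $12\gamma$. Each of these points has $\|w\|_P\le\sqrt{2d/\gamma}$ and $|\ip\ell w|\le1$. Since $\|r\|_P\le2\sqrt\gamma$ and $|\ip\ell r|\le2\gamma$, property (c) follows.

\paragraph{Property (d).}
Fix the state in an iteration that reaches line~3, and define
\[
\mathcal E=\{g:\exists v\in\V,\ \ip v{Dg}>\sqrt\Lambda\,\ip\omega v\},\qquad
\mathcal E_0=\{g:\exists v\in\V,\ \ip v{Dg}>\sqrt\Lambda\,\|D^\top v\|\}.
\]
We have $\Pr(\mathcal E_0)\le1/(2T)$. If $\log N\le d$, this is a union bound. Otherwise it follows because $\mathcal E_0$ forces $\|g\|>\sqrt\Lambda\ge\sqrt d+\sqrt{2\log(2T)}$.

Suppose that the procedure stops in this iteration, and let $w_i=\Opt(Dg_i-\sqrt\Lambda\,\omega)$. Then $\|D^\top w_i\|^2\le\ip\omega{w_i}$ and $\ip\omega{w_i}\ge1$, so $\|D^\top w_i\|\le\ip\omega{w_i}$. No $g_i$ can lie in $\mathcal E\setminus\mathcal E_0$, since that would give
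\[
\sqrt\Lambda\,\ip\omega{w_i}<\ip{w_i}{Dg_i}\le\sqrt\Lambda\,\|D^\top w_i\|.
\]
Consequently, a state with $\Pr(\mathcal E)>1/T$ is returned with probability at most $(1-\frac1{2T})^{2T\lambda}\le e^{-\lambda}$. By a union bound over iterations, the final state has $\Pr(\mathcal E)\le1/T$ with probability at least $1-d^4T^2e^{-\lambda}$.

Assume this holds. By \eqref{eq:par}, $T$ is large, so a standard normal variable exceeds $\sqrt{\log T}$ with probability more than $1/T$. Considering one $v$ at a time gives the second part of (d). It follows that $g\mapsto[Dg]_\omega$ is $\sqrt\Lambda$-Lipschitz, so its standard deviation is at most $\sqrt\Lambda$. Its median is at most $\sqrt\Lambda$, because $\Pr([Dg]_\omega>\sqrt\Lambda)\le2/T$. Its mean is therefore at most $2\sqrt\Lambda$.\qed

\section{The Estimation Error: Proof of Lemma~\ref{lem:error}}\label{app:error}

\subsection{A comparison lemma for martingales}

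We use two published results.

\emph{Freedman's inequality} \cite[Theorem~1.2]{Tro11}. Let $M_t$ be symmetric $d\times d$ martingale differences with $M_t\preceq RI$, whose conditional second moments satisfy $\sum_t\E_tM_t^2\preceq\sigma^2I$ almost surely. Then the largest eigenvalue of $\sum_tM_t$ exceeds $u$ with probability at most $d\exp\big(-\frac{u^2/2}{\sigma^2+Ru/3}\big)$. The scalar inequality is the case $d=1$.

\emph{Talagrand's comparison theorem} (\cite{Tal14}; for the tail form see \cite[Theorem~4.1]{LMPV17}). Suppose that $\E e^{\ip yU}\le e^{4\|y\|^2}$ for all $y\in\R^d$, and let $\mathcal Y\subset\R^d$ be bounded. Then, with probability at least $1-2e^{-\lambda}$,
\begin{equation}\label{eq:tal}
\sup_{y\in\mathcal Y}|\ip yU|=O\Big(\E_g\sup_{y\in\mathcal Y}|\ip yg|+\sqrt\lambda\,\sup_{y\in\mathcal Y}\|y\|\Big).
\end{equation}

\begin{lemma}\label{lem:mart}
Let $u_t\in\R^d$ be a finite martingale difference sequence with $\|u_t\|^2\le1/\lambda$ and $\sum_t\E_tu_tu_t^\top\preceq2I$ almost surely. For every fixed bounded $\mathcal Y$, the sum $U=\sum_tu_t$ satisfies \eqref{eq:tal} with probability at least $1-(d+2)e^{-\lambda}$.
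\end{lemma}

\begin{proof}
Apply Freedman's inequality to $u_tu_t^\top-\E_tu_tu_t^\top$ with $R=1/\lambda$, $\sigma^2=2/\lambda$ and $u=3$. It shows that $\sum_tu_tu_t^\top\preceq5I$ with probability at least $1-de^{-\lambda}$.

Let $u_t'=u_t$ if $\sum_{i<t}u_iu_i^\top\preceq5I$, and $u_t'=0$ otherwise. These are martingale differences with $\sum_tu_t'u_t'^\top\preceq6I$, and $U'=\sum_tu_t'$ equals $U$ on the event above. As in \cite{BT08}, the inequality $e^{x-x^2/2}\le1+x+x^2/2$, valid for all real $x$, gives
\[
\E\exp\Big(\ip y{U'}-\frac12\sum_t\ip y{u_t'}^2-\frac12\sum_t\E_t\ip y{u_t'}^2\Big)\le1.
\]
Hence $\E e^{\ip y{U'}}\le e^{4\|y\|^2}$, and Talagrand's theorem applies to $U'$.
\end{proof}

\subsection{Basic properties of Algorithm 1}

From now on, $\E_s$ conditions on everything that precedes the draw in line~4 of step $s$, including $\ell_s$. This information determines $C_s$, $b_s$, $A_{s+1}$ and whether step $s$ is good.

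\begin{lemma}\label{lem:basic}
Algorithm~1 makes $S\le2T$ steps. In every step, $\E_s\hl_s=\ell_s$, $\;0<\ip{b_s}v\le2$ on $\V$, and
\begin{gather}
\E_s\hl_s\hl_s^\top\preceq2C_s,\qquad b_sb_s^\top\preceq8C_s,\qquad\|\hl_s\|_{C_s^{-1}}^2\le8d/\gamma,\label{eq:moments}\\
\|\hl_s\|_{A_s^{-1}}\le\frac1{c_0\sqrt\lambda},\qquad\|b_s\|_{A_s^{-1}}\le\frac1{c_0\sqrt\lambda}.\label{eq:small}
\end{gather}
Given the earlier steps, a step is good with probability at least $1-(d^4T^2+2d)e^{-\lambda}$. In a good step,
\begin{equation}\label{eq:cert}
\E_g[F_sg]_{b_s}\le\frac1{c_0},\qquad
\max_{v\in\V}\frac{\|F_s^\top v\|}{\ip{b_s}v}\le\frac1{c_0\sqrt\lambda},\qquad
\ip{b_s}{x_s}\le7\gamma.
\end{equation}
\end{lemma}

\begin{proof}
During the first $2T$ steps, (b) and \eqref{eq:par} give $A_{s+1}\preceq(1+2Td/\gamma)I\preceq T^2I$. An idle step has $\tr(A_s^{-1}C_s)=\alpha$, so it raises $\log\det A_s$ by at least $\log(1+\alpha)\ge\alpha/2$. At most $4d\log T/\alpha<T$ of these steps are therefore idle, and $S\le2T$.

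Unbiasedness and the bound $\E_s\hl_s\hl_s^\top\preceq|\pi_s|C_s$ follow from the definition of $\hl_s$. By (a), we have $0<\ip{b_s}v\le2$ and $\|b_s\|_{C_s^{-1}}^2=\gamma^2\sum_v\pi_s(v)\ip{\omega_s}v^2\le8$. Hence $b_sb_s^\top\preceq8C_s$ and $\|b_s\|_{A_s^{-1}}^2\le8\tau_sa_s\le8\alpha$. Let $D_s$ be the final matrix $D$ of the design. In a step that is not idle, (b) gives
\[
\|\hl_s\|_{C_s^{-1}}^2\le4\|v_s\|_{P_s}^2\le8d/\gamma,\qquad
\|\hl_s\|_{A_s^{-1}}^2\le4a_s\|D_s^\top v_s\|^2\le8\alpha/\gamma.
\]
Together with \eqref{eq:par}, this proves \eqref{eq:moments} and \eqref{eq:small}.

By Hoeffding's inequality, some coordinate of $\widehat x_s-x_s$ exceeds $\gamma/d$ in absolute value with probability at most $2d\exp(-T^2\gamma^2/(8d^2))\le2de^{-\lambda}$. With Lemma~\ref{lem:design}, this gives the probability that a step is good.

Finally, for all $v\in\V$,
\[
\frac{F_s^\top v}{\ip{b_s}v}=\frac{\sqrt{\tau_sa_s}}\gamma\cdot\frac{D_s^\top v}{\ip{\omega_s}v},\qquad
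\frac{\sqrt{\tau_sa_s}}\gamma\le\frac{\sqrt\alpha}\gamma=\frac1{c_0}\sqrt{\frac{\log T}{\Lambda\lambda}}.
\]
So (d) and $\lambda\ge10\log T$ give the first two bounds of \eqref{eq:cert}. The third follows from $\ip{b_s}{\widehat x_s}\le5\gamma$ and $\|b_s\|\le2\sqrt d$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:error}}

Extend the process to exactly $2T$ steps by setting $C_t=0$ and $\xi_t=0$ for $t>S$. Fix $s$, and write $U_s=\sum_{t\ge s}u_t$ with $u_t=A_s^{1/2}A_{t+1}^{-1}\xi_t$. These are martingale differences. By \eqref{eq:small} and $\ell_t=\E_t\hl_t$,
\[
\|u_t\|\le\|\xi_t\|_{A_t^{-1}}\le\frac2{c_0\sqrt\lambda}\le\frac1{\sqrt\lambda}.
\]
Expanding $(A_t^{-1}-A_{t+1}^{-1})A_t(A_t^{-1}-A_{t+1}^{-1})\succeq0$ shows that $A_{t+1}^{-1}C_tA_{t+1}^{-1}\preceq A_t^{-1}-A_{t+1}^{-1}$. By \eqref{eq:moments}, on every path,
\[
\sum_{t\ge s}\E_tu_tu_t^\top\preceq2A_s^{1/2}\sum_{t\ge s}\big(A_t^{-1}-A_{t+1}^{-1}\big)A_s^{1/2}\preceq2I.
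\]
Condition as in $\E_s$, and suppose that step $s$ is made and is good. The set $\mathcal Y=\{F_s^\top v/\ip{b_s}v:v\in\V\}$ is then fixed. Lemma~\ref{lem:mart} and \eqref{eq:cert} give $[F_sU_s]_{b_s}=O(1/c_0)\le1$, except with probability $(d+2)e^{-\lambda}$. One more application, with $s=1$ and $\mathcal Y=\V$, gives $\max_v|\ip{U_1}v|=O(d+\sqrt{d\lambda})=O(\gamma T)$.

The probability that some step is not good, or that one of these bounds fails, is at most
\[
\big(2T(d^4T^2+2d)+(2T+1)(d+2)\big)e^{-\lambda}\le T^9e^{-\lambda}\le\delta/2.
\]
Outside this event, taking the inner product of \eqref{eq:abel} with $v$ proves the lemma.\qed

\section{Bandit No-Regret Learning: Proof of Theorem~\ref{thm:main}}\label{app:regret}

For $A\succ0$, let $\Phi_A(\theta)=\E_gh(\theta+A^{1/2}g)$. The function $h$ is convex and Lipschitz, and $\nabla h=\Opt$ almost everywhere. So $\Phi_A$ is smooth and convex, and with $v(g)=\Opt(\theta+A^{1/2}g)$,
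\begin{equation}\label{eq:deriv}
\nabla\Phi_A(\theta)=\E_gv(g),\qquad\nabla^2\Phi_A(\theta)=\E_g\big[v(g)g^\top\big]A^{-1/2}.
\end{equation}

\begin{lemma}\label{lem:smooth}
If $\|X\|_{A^{-1}}^2\le1/\lambda$, then
\[
\Phi_A(\theta+X)\le\Phi_A(\theta)+\ip{\nabla\Phi_A(\theta)}X+2X^\top\nabla^2\Phi_A(\theta)X+e^{-\lambda/2}\max_{v\in\V}|\ip vX|.
\]
\end{lemma}

\begin{proof}
Let $Z\sim N(0,A)$ and $L_Y=\exp(Y^\top A^{-1}Z-\frac12\|Y\|_{A^{-1}}^2)$. Weighting by $L_Y$ shifts the law of $Z$ by $Y$. If $\|Y\|_{A^{-1}}^2\le1/\lambda$, then
\[
L_Y\le e+e^{1-\lambda}L_Y^\lambda
=e+e^{1-\lambda+\lambda(\lambda-1)\|Y\|_{A^{-1}}^2/2}L_{\lambda Y}
\le e+e^{(1-\lambda)/2}L_{\lambda Y}.
\]
Multiply by $h(\theta+Z+tX)+h(\theta+Z-tX)-2h(\theta+Z)\ge0$, take expectations, divide by $t^2$ and let $t\to0$. We obtain
\[
X^\top\nabla^2\Phi_A(\theta+Y)X\le e\,X^\top\nabla^2\Phi_A(\theta)X+e^{(1-\lambda)/2}\,X^\top\nabla^2\Phi_A(\theta+\lambda Y)X.
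\]
By \eqref{eq:deriv}, the last quadratic form is at most $\|X\|_{A^{-1}}\max_v|\ip vX|$. Taylor's theorem, with $Y$ on the segment from $0$ to $X$, completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
There are at most $2T$ steps. Each uses $T^2$ oracle calls in line~1 and at most $d^4T^2(2T\lambda+2)$ calls in \textsc{Design}. Each iteration of \textsc{Design} adds at most one support point. This gives the complexity bounds.

Write $\Phi_s=\Phi_{A_s}$ and $H_s=\nabla^2\Phi_s(\theta_s)$, and note that $\nabla\Phi_s(\theta_s)=x_s$. Fix a good step $s$.

\emph{Consequences of the certificate.} Since $0<\ip{b_s}v\le2$, we have $h(F_sg-b_s)\le2([F_sg]_{b_s}-1)_+$. By \eqref{eq:cert} and Gaussian concentration, $\Pr([F_sg]_{b_s}>1+t)\le\exp(-8\lambda(t+3/4)^2)$ for $t\ge0$, once $c_0\ge4$. Integrating,
\begin{equation}\label{eq:dom}
\E_gh(F_sg-b_s)\le2e^{-\lambda}\le\gamma.
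\end{equation}
By \eqref{eq:deriv} and \eqref{eq:cert}, it follows that
\begin{equation}\label{eq:trace}
\tr(H_sC_s)=\E_g\ip{v(g)}{F_sg}\le\ip{b_s}{x_s}+\E_gh(F_sg-b_s)\le8\gamma.
\end{equation}

\emph{One step of the potential.} Let $X_s=2b_s-\hl_s$. The vector $(A_s^{1/2}+F_s)g$ has covariance $A_s+2C_s+F_sF_s^\top\succeq A_{s+1}$. By Jensen's inequality, subadditivity of $h$ and \eqref{eq:dom},
\[
\Phi_{s+1}(\theta_{s+1})\le\E_gh\big(\theta_{s+1}+A_s^{1/2}g+F_sg\big)\le\Phi_s(\theta_{s+1}+b_s)+\gamma=\Phi_s(\theta_s+X_s)+\gamma.
\]
By \eqref{eq:small}, Lemma~\ref{lem:smooth} applies to $X_s$. Its last term is at most $T^{-5}(4+8d^2/\gamma)\le\gamma$. Let $z_s=\bar\pi_s/|\pi_s|$. By \eqref{eq:normal} we have $P_s^{-1}\one=\bar\pi_s$, and hence $\ip{z_s}{\hl_s}=\ip{\ell_s}{v_s}$. Using $\ip{b_s}{x_s}\le7\gamma$, we conclude that
\begin{equation}\label{eq:step}
\Phi_{s+1}(\theta_{s+1})-\Phi_s(\theta_s)\le16\gamma-\ip{\ell_s}{v_s}+Z_s,\qquad
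Z_s=\ip{z_s-x_s}{\hl_s}+2X_s^\top H_sX_s.
\end{equation}

\emph{The terms $Z_s$.} The first summand of $Z_s$ vanishes in idle steps. In the other good steps, (b), (c) and $\|\widehat x_s-x_s\|\le\gamma/\sqrt d$ give $|\ip{z_s-x_s}{\ell_s}|\le15\gamma$ and $\|z_s-x_s\|_{C_s}\le20\sqrt{\gamma d}$. By \eqref{eq:moments}, this summand has conditional mean $O(\gamma)$, conditional second moment $O(\gamma d)$ and absolute value $O(d)$.

The second summand is nonnegative. By \eqref{eq:moments}, $\E_sX_sX_s^\top\preceq68C_s$ and $X_sX_s^\top\preceq O(d/\gamma)C_s$. By \eqref{eq:trace}, this summand has conditional mean $O(\gamma)$ and is at most $O(d)$. Its conditional second moment is therefore $O(\gamma d)$.

Set $Z_s=0$ if step $s$ is not made or is not good. Freedman's inequality and \eqref{eq:par} show that, with probability at least $1-e^{-\lambda}\ge1-\delta/2$,
\[
\sum_sZ_s\le O\big(\gamma T+\sqrt{\gamma dT\lambda}+d\lambda\big)=O(\gamma T).
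\]

\emph{Conclusion.} Suppose that this event and the event of Lemma~\ref{lem:error} both hold. Summing \eqref{eq:step} and using $\Phi_1(0)\le2d$ gives
\[
\Phi_{S+1}(\theta_{S+1})\le-\sum_s\ip{\ell_s}{v_s}+O(\gamma T).
\]
On the other hand, for every $v\in\V$,
\[
\Phi_{S+1}(\theta_{S+1})\ge\ip{\theta_{S+1}}v=\sum_s\ip{b_s-\hl_s}v\ge-\sum_s\ip{\ell_s}v-O(\gamma T).
\]
Hence $R_T=O(\gamma T)$ with probability at least $1-\delta$.
\end{proof}

\section{The Oracle Lower Bound: Proof of Theorem~\ref{thm:lower}}\label{app:lower}

We construct a random set in $\R^d$ with affine losses. Appending a constant coordinate makes the losses linear and does not affect the oracle. Notation in this appendix is independent of Section~\ref{sec:alg}, and \eqref{eq:normal} is not assumed.

Let $c_1\le1/12$ be a small absolute constant. We take $c$ small and $d_0$ large in terms of $c_1$. Set
\[
L=\log N,\quad J=\big\lfloor\tfrac1{24}\log_4T\big\rfloor,\quad T_0=\lfloor T/J\rfloor,\quad r_j=4^{-j},\quad\Delta=c_1\sqrt{dL/T_0}.
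\]
Then $1\le J\le d/2$ and $r_J\ge T^{-1/24}$. Since $dL\le T^{2/3}$, we have $\Delta\le c_1\sqrt{2J}\,T^{-1/6}\le c_1T^{-1/8}$. Therefore
\begin{equation}\label{eq:lbpar}
\Delta\le r_J^2/12,\qquad\Delta/r_J\le T^{-1/12}/12.
\end{equation}

\subsection{The action set}

Split the coordinates into $\lceil d/p\rceil$ blocks of size at most $p=\lfloor L/8\rfloor$. In the unit sphere of each block, take a $\frac12$-net with at most $5^p$ points. Let $W$ be the union of these nets. Then $|W|\le d5^p\le\sqrt N$. Considering the block on which $y$ has the largest norm shows that, for all $y\in\R^d$,
\[
h_W(y):=\max_{w\in W}\ip yw\ge\frac{\|y\|}{2\sqrt{\lceil d/p\rceil}}\ge\sigma\|y\|,\qquad\text{where }\sigma=\tfrac1{12}\sqrt{L/d}.
\]

Draw $g_1,\dots,g_J$ in order as follows. Let $\Pi_j$ be the projection onto $\{g_1,\dots,g_{j-1}\}^\perp$. Draw $g_j$ from $N(0,\Pi_j/d)$ conditioned on $\|g_j\|\le2$, and put $u_j=g_j/\|g_j\|$. Define
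\[
o_j=2\sum_{i<j}r_iu_i,\qquad\V_j=o_j+r_j\Pi_jW\quad(1\le j\le J+1),\qquad\V=\bigcup_{j\le J+1}\V_j.
\]
Then $|\V|\le N$, and $\V_{\le j}=\V_1\cup\dots\cup\V_j$ depends only on $g_1,\dots,g_{j-1}$. For $v\in\V_l$,
\begin{equation}\label{eq:layer}
\ip{u_i}v=2r_i\quad\text{if }i<l,\qquad\|\Pi_iv\|\le r_l\quad\text{if }i\ge l.
\end{equation}
In particular, the layers $\V_l$ are disjoint. The oracle breaks ties by the smallest layer index, and then by a fixed order on $W$.

\begin{lemma}\label{lem:hide}
Let $j\le J$. If $|\ip y{u_i}|\le\frac\sigma8\|\Pi_jy\|$ for all $j\le i\le J$, then the oracles for $\V$ and $\V_{\le j}$ give the same answer to $y$.
\end{lemma}

\begin{proof}
Let $M=h_W(\Pi_jy)$. The maximum of $\ip y{v-o_j}$ over $\V_j$ is $r_jM$, and $|\ip y{u_i}|\le M/8$ for $i\ge j$. Since $h_W$ is $1$-Lipschitz, the maximum over a layer $\V_l$ with $l>j$ is at most
\[
2\sum_{j\le i<l}r_i|\ip y{u_i}|+r_l\Big(M+\sum_{j\le i<l}|\ip y{u_i}|\Big)\le\frac{r_jM}4+\frac{3M}8\sum_{i\ge j}r_i\le\frac34r_jM.\qedhere
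\]
\end{proof}

\subsection{The losses}

Let $\zeta_1,\zeta_2,\dots$ be independent, with the log-concave density $\phi(x)\propto(1-4x^2)_+^7$. Divide time into $J$ stages of $T_0$ rounds, with zero loss in any remaining rounds. In stage $j$, use
\[
\ell_t(v)=Q_j(v)-\frac\Delta{r_j}\ip{g_j}v+\zeta_t,\qquad Q_j(v)=\sum_{i<j}r_i\big(2r_i-\ip{u_i}v\big).
\]
Let $v\in\V_l$. By \eqref{eq:layer}, $Q_j(v)=0$ if $l\ge j$, and $\frac23r_l^2\le Q_j(v)\le4r_l^2\le\frac14$ if $l<j$. Also $|\ip{g_j}v|\le1$ and $|\zeta_t|\le\frac12$. By \eqref{eq:lbpar}, the losses are admissible.

Fix $v^*\in\V_{J+1}$. In stage $j$,
\[
\ell_t(v)-\ell_t(v^*)=Q_j(v)+\Delta\|g_j\|\big(2-\ip{u_j}v/r_j\big).
\]
This is zero if $l>j$. If $l\le j$, put $\kappa(v)=r_l/r_j\ge1$. Then
\begin{equation}\label{eq:gap}
\ell_t(v)-\ell_t(v^*)\ge\Delta\|g_j\|\,\kappa(v)^2.
\end{equation}
For $l=j$ this follows from \eqref{eq:layer}. For $l<j$, the left side is at least $8\Delta\kappa(v)^2-2\Delta\kappa(v)$ by \eqref{eq:lbpar}, which suffices because $\|g_j\|\le2$. In particular, every round contributes nonnegative regret against $v^*$.

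\begin{lemma}\label{lem:noise}
Let $\phi_*=(1-\frac1T)\phi+\frac1{2T}\one_{[-1,1]}$. If $|s|\le T^{-1/12}$, then $\mathrm{KL}(\phi(\cdot-s)\,\|\,\phi_*)=O(s^2+1/T)$.
\end{lemma}

\begin{proof}
Since $\phi^{1/7}$ is Lipschitz, $|\phi(x-s)-\phi(x)|=O(|s|\,\phi(x)^{6/7}+|s|^7)$. On $[-1,1]$, which contains both supports, $\phi_*\ge\max\{\phi/2,1/(2T)\}$ and $|\phi-\phi_*|=O(1/T)$. Bounding the divergence by the $\chi^2$-divergence gives
\[
\mathrm{KL}(\phi(\cdot-s)\,\|\,\phi_*)\le\int_{-1}^1\frac{(\phi(x-s)-\phi_*(x))^2}{\phi_*(x)}\,dx=O\big(s^2+s^{14}T+1/T\big)=O(s^2+1/T).\qedhere
\]
\end{proof}

\subsection{The regret in one stage}

Fix a stage $j$. Consider an \emph{auxiliary run} of the algorithm with the same random seed and the same loss functions, in which all queries are answered by the oracle for $\V_{\le j}$. All actions of this run lie in $\V_{\le j}$. Stop the run as soon as the actions chosen in stage $j$ satisfy $\sum_t\kappa(v_t)^2\ge T_0$, before the loss of the last action is revealed. Since $\kappa\ge1$, this happens within stage $j$. Let $Y$ be the list of losses observed in stage $j$ before the stop.

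Condition on $g_1,\dots,g_{j-1}$, the seed, and the noise of the earlier stages. This leaves $g_j$ with the law specified above, and all queries and actions of the auxiliary run become functions of $Y$.

\paragraph{The run learns little about $g_j$.}
Given any initial part of $Y$, the density of $g_j$ on the range of $\Pi_j$ is proportional to $e^{-d\|g\|^2/2}$ times a log-concave function. That function is the indicator of a ball multiplied by values of $\phi$ at affine functions of $g$. By the Brascamp--Lieb inequality \cite{BL76}, every such density has covariance at most $I/d$.

By \eqref{eq:layer}, the next signal $\frac\Delta{r_j}\ip{g_j}{v_t}$ therefore has conditional variance at most $\Delta^2\kappa(v_t)^2/d$. By \eqref{eq:lbpar}, it lies within $T^{-1/12}$ of its conditional mean. The information that the next observation carries about $g_j$ is at most the average divergence of its law given $g_j$ from any fixed reference law. Take as reference $\phi_*$, shifted by the conditional mean of the observation. Lemma~\ref{lem:noise} then bounds this information by $O(\Delta^2\kappa(v_t)^2/d+1/T)$. The chain rule and the stopping rule give
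\[
I(g_j,\dots,g_J;Y)=I(g_j;Y)=O(\Delta^2T_0/d+1)=O(c_1^2L+1).
\]
The first equality holds because $g_{j+1},\dots,g_J$ are independent of $Y$ given $g_j$.

\paragraph{The smaller layers stay hidden.}
Let $\mathcal E$ be the event that some query of the auxiliary run violates the hypothesis of Lemma~\ref{lem:hide}. Each $u_i$ with $i\ge j$ is uniform on the unit sphere of the range of $\Pi_j$, which has dimension at least $d/2$. If $(g_j,\dots,g_J)$ and $Y$ were independent, the spherical cap bound would show that $\mathcal E$ has probability at most
\[
p_0=2JN^c\exp\big(-\tfrac d4(\sigma/8)^2\big)\le e^{-L/40000}.
\]
Data processing applied to the indicator of $\mathcal E$ now gives, for small $c_1$ and large $d_0$,
\[
\Pr(\mathcal E)\le\frac{I(g_j,\dots,g_J;Y)+\log2}{\log(1/p_0)}\le\frac14.
\]

\paragraph{Conclusion.}
For large $d$ we also have $\Pr(\|g_j\|<1/2)\le1/4$. Outside $\mathcal E$, Lemma~\ref{lem:hide} and induction over the queries show that the true run agrees with the auxiliary run until the latter stops. By \eqref{eq:gap}, the regret against $v^*$ in stage $j$ is thus at least $\Delta T_0/2$ with probability at least $1/2$. It is always nonnegative. Summing over the stages,
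\[
\E R_T\ge\frac{J\Delta T_0}4=\frac{c_1}4\,J\sqrt{dLT_0}=\Omega\big(\sqrt{dT\log N\log T}\big).
\]
Finally, fix values of $g_1,\dots,g_J$ and of the noise for which the expected regret over the seed is at least this large.\qed

\end{document}
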